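# One injection makes a lattice tester canonical

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran, Cheraghchi, Gandikota and Grigorescu proved that every adaptive two-sided tester for a full-rank integral lattice can be replaced by a non-adaptive linear tester. Their proof chains four reductions, halves the distance parameter, and adds $O(\varepsilon^{-p}\log(1/s))$ queries. We give a self-contained proof of under a page, built on one injective map. It proves a stronger statement: the distance parameter and the number of queries do not change, and the soundness bound is optimal.

## 1. The theorem

### Definitions

We use the model of [2]. Let $L\subseteq\mathbb Z^n$ be a lattice of rank $n$, and let $p\ge1$. A vector $x\in\mathbb R^n$ is *$\varepsilon$-far* if $\|x-u\|_p\ge\varepsilon\|1^n\|_p$ for every $u\in L$.

An *$(\varepsilon,c,s,q)$-tester* for $L$ is a randomized algorithm that queries at most $q$ coordinates of its input $x\in\mathbb R^n$, possibly adaptively, and

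- accepts each $x\in L$ with probability at least $1-c$;
- accepts each $\varepsilon$-far $x$ with probability at most $s$.

The dual lattice is
$$L^\perp=\{\alpha\in\mathbb R^n:\langle\alpha,u\rangle\in\mathbb Z\text{ for all }u\in L\}.$$
For $J\subseteq[n]$, write $x_J$ for the restriction of $x$ to $J$. We say that $x$ *passes on $J$* if $\langle\alpha,x\rangle\in\mathbb Z$ for every $\alpha\in L^\perp$ supported in $J$. This depends only on $x_J$.

A *non-adaptive linear tester* draws $J$ from a distribution independent of $x$, reads $x_J$, and accepts exactly when $x$ passes on $J$. Such a tester always accepts lattice vectors.

### What was known

The following is the main structural result of [2], and the first result listed in its journal version. It is stated in Section 1.3.3 of the arXiv version and proved there in Section 5.

**Theorem A (Chandrasekaran, Cheraghchi, Gandikota, Grigorescu).** *Suppose $L$ has adaptive two-sided testers with query complexity $q_T(\varepsilon,c,s)$. Then $L$ has a non-adaptive linear $(\varepsilon,0,c+s,q')$-tester with*
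$$q'=q_T(\varepsilon/2,c,s)+O\big(\varepsilon^{-p}\log(1/s)\big).$$

Theorem A is the lattice analogue of a theorem of Ben-Sasson, Harsha and Raskhodnikova [1] for linear codes. Its proof adapts their two reductions, from two-sided to linear and from adaptive to non-adaptive. It then adds two more, from bounded integer inputs to all integer inputs and from integer inputs to real inputs.

Goldberg [3] later proved an analogue of [1] for relaxed local decoders, which Grigorescu, Kumar, Manohar and Mon [4] made query-preserving. Those results concern codes over finite fields. I know of no earlier proof of Theorem A other than that of [2].

### What is new

**Theorem 1.** *If $L$ has an $(\varepsilon,c,s,q)$-tester with $c<1$, then $L$ has a non-adaptive linear $\big(\varepsilon,0,\frac{s}{1-c},q\big)$-tester.*

**Theorem 1 implies Theorem A.** If $c+s\ge1$, Theorem A is trivial: take $J=\emptyset$. Otherwise $s/(1-c)\le c+s$, because
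$$(c+s)(1-c)-s=c(1-c-s)\ge0.$$
Apply Theorem 1 at distance $\varepsilon/2$. Every $\varepsilon$-far vector is $\varepsilon/2$-far, so we obtain Theorem A with $q'=q_T(\varepsilon/2,c,s)$. Applying it at distance $\varepsilon$ gives $q'=q_T(\varepsilon,c,s)$.

The main contribution is the short proof. Several of its ingredients are borrowed. From [1] come the ideas of reusing the queries made on a random codeword, and of comparing the code with a coset by translation. From [2] come the reduction modulo $d$ and the use of the standard duality fact in Step 1, which we prove directly.

Two observations produce the simplification.

1. A single injection, applied to the accepting runs of the *original* tester, removes adaptivity and two-sided error together. No intermediate tester is needed.
2. The coset $x+L$ is finite modulo $d$ even when $x$ is real. Real inputs therefore need no rounding and no integrality test.

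## 2. Proof of Theorem 1

Let $T$ be the given tester. Write $r$ for its random coins, and $J_r(z)$ for the set of coordinates it queries on input $z$ with coins $r$.

Let $d$ be the order of the finite group $\mathbb Z^n/L$, so that $d\mathbb Z^n\subseteq L$. For $z\in\mathbb R^n$, let $z\bmod d\in[0,d)^n$ be its coordinatewise remainder, which differs from $z$ by a lattice vector. Put $V=L\cap[0,d)^n$.

**The new tester.** Draw $r$ and a uniform $v\in V$ independently. Let $A$ be the event that $T$ accepts $v$ with coins $r$. Since $V\subseteq L$, we have $\Pr[A]\ge1-c>0$.

> **Tester $T'$.** Sample $(r,v)$ conditioned on $A$. Accept the input $x$ exactly when $x$ passes on $J_r(v)$.

This is a non-adaptive linear tester with at most $q$ queries. To bound its soundness error, fix an $\varepsilon$-far $x\in\mathbb R^n$ and put
$$W=(x+L)\cap[0,d)^n.$$
Every point of $W$ is $\varepsilon$-far. Also $|W|=|V|$, since $v\mapsto(v+x)\bmod d$ is a bijection from $V$ to $W$.

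**Step 1. If $x$ passes on $J$, then some $y^J\in x+L$ vanishes on $J$.**

For $J=\emptyset$, take $y^J=x$. Otherwise the group $\{u_J:u\in L\}$ lies between $d\mathbb Z^J$ and $\mathbb Z^J$, so it equals $B\mathbb Z^J$ for an invertible real matrix $B$. Since $B^{-1}u_J$ is integral for all $u\in L$, each row of $B^{-1}$, padded with zeros, is a vector of $L^\perp$ supported in $J$. As $x$ passes on $J$, the vector $B^{-1}x_J$ is integral. Hence $x_J=u_J$ for some $u\in L$, and we take $y^J=x-u$.

Fix one such $y^J$ for each $J$ on which $x$ passes.

**Step 2. The injection.** Fix $r$, and let
$$G_r=\{v\in V:\ T\text{ accepts }v\text{ with coins }r,\text{ and }x\text{ passes on }J_r(v)\}.$$
Map each $v\in G_r$ to
$$w=\big(v+y^{J_r(v)}\big)\bmod d\ \in W.$$
The vector $w$ agrees with $v$ on every coordinate that $T$ reads on input $v$. With the coins fixed, each query and the final verdict are determined by the preceding answers. So $T$ runs identically on $v$ and $w$. In particular, it accepts $w$, and $J_r(w)=J_r(v)$. The last equality lets us recover $v$ from $w$:
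$$v=\big(w-y^{J_r(w)}\big)\bmod d.$$
The map is therefore injective, and
$$|G_r|\le\big|\{w\in W:\ T\text{ accepts }w\text{ with coins }r\}\big|.$$

**Step 3. Averaging.** Divide by $|V|=|W|$ and average over $r$. Since every $w\in W$ is $\varepsilon$-far,
$$\Pr_{r,v}\big[A\text{ and }x\text{ passes on }J_r(v)\big]\ \le\ \frac1{|W|}\sum_{w\in W}\Pr[T\text{ accepts }w]\ \le\ s.\tag{1}$$
Dividing by $\Pr[A]\ge1-c$ shows that $T'$ accepts $x$ with probability at most $s/(1-c)$. ∎

## 3. Comparison with the earlier proof

Section 5 of the arXiv version of [2] contains five lemmas, five claims and four propositions, one of which concerns only running time. The table shows what happens to each of its stages.

| Stage in [2] | Method in [2] | Here |
|---|---|---|
| Two-sided to linear | Shift the input randomly, relabel the leaves of the decision trees one at a time, and maintain an inequality between four acceptance probabilities | Absent: $T$ is never modified |
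| Adaptive to non-adaptive | Count the lattice and coset vectors at each leaf of the relabelled trees | The injection of Step 2 |
| Bounded to all integer inputs | Build a tester that reduces its input modulo $d$ | Absent: $x$ is arbitrary from the start |
| Integer to real inputs | Test integrality, round, and split $\varepsilon$ in half | Absent: $x$ is real from the start |

The only facts about lattices used without proof in Section 2 are that a full-rank subgroup of $\mathbb Z^k$ has finite index and has a basis.

The simplification also applies to the theorem of [1]. For a linear code $C$ over a finite field, take $V=C$ and $W=x+C$, and drop "mod $d$". Passing on $J$ now means being orthogonal to all dual codewords supported in $J$. Step 1 holds because the projection of $C$ to $J$ equals its double dual, and Steps 2 and 3 are unchanged.

## 4. Complements

Nothing in this section is needed for Theorem 1 or Theorem A.

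**The soundness bound is optimal.** Suppose $L$ has a non-adaptive linear $(\varepsilon,0,s/(1-c),q)$-tester. Reject outright with probability $c$, and otherwise run that tester. The result is an $(\varepsilon,c,s,q)$-tester. So the implication in Theorem 1 is an equivalence for every $L$. In particular, for fixed $\varepsilon$ and $q$, the least achievable soundness error with completeness error $c$ is exactly $1-c$ times the least soundness error of a non-adaptive linear tester.

**The tester is explicit.** Let $b_1,\dots,b_n$ be a basis of $L$. The map $a\mapsto(\sum_i a_ib_i)\bmod d$ is a surjective homomorphism from $(\mathbb Z/d\mathbb Z)^n$ to $V$, with addition modulo $d$. A uniform $a$ therefore gives a uniform $v$.

To condition on $A$, resample until $T$ accepts. This takes at most $1/(1-c)$ simulations in expectation and makes no queries to $x$. Alternatively, simulate once and omit the conditioning. By (1), the soundness error is then at most $\Pr[\text{not }A]+s\le c+s$.

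Finally, $x$ passes on $J$ exactly when $B^{-1}x_J$ is integral. Step 1 proves one direction. Conversely, integrality implies that $x$ agrees on $J$ with a lattice vector, so $x$ passes on $J$.

**Integer inputs.** The proof runs $T$ only on $L$ and on $x+L$. So Theorem 1 also holds when both testers are promised inputs in $\mathbb Z^n$. This covers the variant noted after Theorem A in [2].

**From integer inputs to real inputs.** The proof in [2] uses the given tester only on integer inputs. Under that weaker hypothesis we recover the same bound as [2].

Let $p<\infty$ and $0<s<1$, and let $T$ be an $(\varepsilon/2,c,s,q)$-tester for integer inputs, with $c<1$. Draw $J$ as $T'$ does. Enlarge it by $\lceil\varepsilon^{-p}\ln(1/s)\rceil$ independent uniform coordinates, and accept exactly when $x$ passes on the enlarged set. All standard unit vectors lie in $L^\perp$, so $x$ can pass on a set only if it is integral there. Now let $x\in\mathbb R^n$ be $\varepsilon$-far.

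- If at least $\varepsilon^pn$ coordinates of $x$ are non-integers, the added coordinates miss all of them with probability at most $s$.
- Otherwise a nearest integer vector $z$ satisfies $\|x-z\|_p\le\frac12(\varepsilon^pn)^{1/p}=\frac\varepsilon2\|1^n\|_p$, so $z$ is $\varepsilon/2$-far. If $x$ is accepted, then $x_J=z_J$ and $z$ passes on $J$. This has probability at most $s/(1-c)$.

In both cases the soundness error is at most $s/(1-c)$.
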